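# Stability of the Latent Index Model and of Marginal Treatment Effects in the Presence of Defiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marginal treatment effect (MTE) analysis rests on two theorems that require the complete absence of defiers: the latent index representation of Vytlacil (2002), and the identification of the MTE curve by local instrumental variables. We prove quantitative versions of both for an arbitrary instrument. Suppose that between any two instrument values the share of defiers is at most $\pi$, and the treatment effect distributions of compliers and defiers differ by at most $\delta$ in Kolmogorov–Smirnov distance. Then a single latent index has two properties. First, it predicts treatment with error probability at most $\pi$ times the entropy of the instrument, or $\pi\log_2(1/\pi)+O(\pi)$ for any instrument. Second, its integrated MTE curve agrees with the observed outcome regression to within $\pi\delta$ times the range of the effects, however many values the instrument takes. The constants in the entropy bound and in the second bound are optimal. We also show that the worst-case distance to a threshold crossing model is $\frac12\pi\log_2(1/\pi)+O(\pi)$. The results yield a sensitivity analysis for the whole MTE curve.

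## 1. Introduction

Instruments with many values are commonly analyzed through marginal treatment effects (Heckman and Vytlacil, 1999, 2005). Units are ranked by a latent resistance to treatment, and the MTE curve gives the average effect at each rank. The method of local instrumental variables (LIV) identifies this curve by differentiating the regression of the outcome on the propensity score. By the theorem of Vytlacil (2002), the ranking exists if and only if the monotonicity assumption of Imbens and Angrist (1994) holds. With any positive share of defiers there is no such ranking, and the MTE curve is undefined.

Judge designs show why this matters. There, monotonicity requires a stricter judge to detain every defendant whom a more lenient judge would detain. Votes on judicial panels show that this often fails (Sigstad, 2023). Researchers nevertheless report MTE curves, in the hope that a model which is nearly monotone behaves nearly like a monotone one. This does not follow from the binary case. With a hundred judges there are almost five thousand pairs. Even if each pair has few defiers, nearly every defendant may be a defier for some pair.

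In this paper, we show that this hope is justified, and we determine the size of the errors. We adapt the two sensitivity parameters that Noack (2021) introduced for a binary instrument. The first, $\pi$, is the largest share of defiers between two instrument values. The second, $\delta$, measures how much the treatment effects of compliers and defiers differ. We impose no model of how defiers arise.

Let $p(z)$ be the propensity score, let $H(Z)$ be the entropy of the instrument in bits, and suppose that treatment effects lie in $[a,b]$. Our main theorem gives a uniformly distributed index $U$, independent of $Z$, such that

$$
\mathbb P\big(D\neq \mathbf 1\{U\le p(Z)\}\big)\le \pi H(Z)
$$

and, at every value $z$ of the instrument,

$$
\Big|\,\mathbb E[Y\mid Z=z]-\mathbb E[Y_0]-\int_0^{p(z)}\mathbb E[Y_1-Y_0\mid U=u]\,du\,\Big|\le \pi\delta(b-a).
$$

The first bound is an approximate version of Vytlacil's theorem. For a continuous instrument it holds with $\log_2\lceil1/\pi\rceil+4$ in place of the entropy. The second is an approximate version of the LIV formula. It does not involve the number of instrument values: the error for the entire curve is no larger than the error that a single pair of judges can cause.

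We then show that these bounds are optimal. Neither constant can be lowered. Each can be halved if only that bound is required and, for the first, the thresholds may differ from $p(z)$. The halved constants are again optimal. The second bound also requires the index to be adapted to the outcome. An index built from choices alone can have an LIV error of order $\pi\log K$ with $K$ judges.

After a review of related work, Section 2 sets up the model and Section 3 defines the sensitivity parameters. Section 4 states the main results, and Section 5 turns them into a sensitivity analysis. Section 6 covers extensions, Section 7 inference, and Section 8 concludes. The proofs are in the appendix.

**Literature.** The closest work is Noack (2021), who derives sharp bounds and breakdown frontiers for complier effects with a binary instrument, building on Angrist, Imbens and Rubin (1996) and Masten and Poirier (2020). Richardson and Robins (2010), Yap (2025), Picchetti (2026) and Duarte (2026) also bound causal parameters given a share of defiers. Kolesár, Montiel Olea and Roth (2025) bound policy effects in judge designs without monotonicity, using limits on disagreement between judges. These papers bound parameters that remain defined when there are defiers. We ask whether the latent index and its MTE curve survive.

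A second strand studies the MTE without monotonicity. Klein (2010) approximates its bias in a model of small random departures from a given index. Gautier and Hoderlein (2011) replace the index by random coefficients. Sigstad (2024) gives weaker conditions under which certain averages of the LIV curve are causal, and concludes that the curve itself has no meaning once monotonicity fails. De Chaisemartin (2017), Small et al. (2017) and Frandsen, Lefgren and Leslie (2023) give conditions under which defiers are offset by compliers. To our knowledge, no approximate version of Vytlacil's theorem was previously available.

Finally, the choice error is related to monotonicity testing in computer science. Ergün et al. (2000) test a function on a line by binary search. Ailon and Chazelle (2006) and Chakrabarty et al. (2014) connect the cost of testing to entropy and search trees. Averaging their arguments over a population gives a choice error of order $\pi H(Z)$, and our extremal example is built on a tree, as their lower bounds are. We obtain the exact constant by a different argument. The bound on the LIV error, and the fact that one index attains both bounds, are the main new results.

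## 2. Setup

### 2.1. Model

We observe an outcome $Y$, a binary treatment $D$, and an instrument $Z$ with values in a set $\mathcal Z$. The instrument may be discrete, continuous or multivariate. Each unit has potential treatments $(D_z)_{z\in\mathcal Z}$ and potential outcomes $Y_0,Y_1$, with $D=D_Z$ and $Y=Y_D$. The treatment effect is $\Delta=Y_1-Y_0$. We call a joint distribution of potential treatments and outcomes a *population*.

**Assumption 1.** The variables $(Y_0,Y_1,(D_z)_{z\in\mathcal Z})$ are jointly independent of $Z$. The outcomes are integrable, and $D_z$ is jointly measurable in $z$ and the unit.

Under this assumption, the regressions of $D$ and $Y$ on $Z$ are

$$
p(z)=\mathbb E[D_z],\qquad m(z)=\mathbb E[Y_0]+\mathbb E[\Delta D_z].
$$

A *latent index* is a random variable $U$, uniform on $[0,1]$, such that $(U,Y_0,Y_1,(D_z)_z)$ is independent of $Z$. It may be defined on an enlarged probability space. Its MTE curve and integrated MTE curve are

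$$
\mathrm{MTE}_U(u)=\mathbb E[\Delta\mid U=u],\qquad \Phi_U(u)=\int_0^u \mathrm{MTE}_U(s)\,ds .
$$

We measure the fit of an index by its *choice error* and its *LIV error*,

$$
e_U(z)=\mathbb P\big(D_z\ne\mathbf 1\{U\le p(z)\}\big),
$$

$$
r_U(z)=m(z)-\mathbb E[Y_0]-\Phi_U(p(z))=\mathbb E\big[\Delta\,(D_z-\mathbf 1\{U\le p(z)\})\big].
$$

The theorems of Vytlacil and of Heckman and Vytlacil say that, without defiers, both errors vanish for some index.

Because $D_z$ and $\mathbf 1\{U\le p(z)\}$ have the same mean, the two kinds of misclassification each have probability $e_U(z)/2$. If $\Delta\in[a,b]$, every index therefore satisfies

$$
|r_U(z)|\le \tfrac12(b-a)\,e_U(z). \tag{1}
$$

### 2.2. Illustration of the problem

Suppose that judge $z$ treats a unit if $V+\xi_z\le c_z$. Here $V$ is uniform on $[0,1]$, and the errors $\xi_z$ are independent and uniform on $[-\sigma,\sigma]$. Any two judges have a defier share of at most $2\sigma$. Yet as the cutoffs $c_z$ fill $[0,1]$, almost every unit becomes a defier for some pair. Discarding the units that violate monotonicity would discard the whole population.

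Analyzing one pair at a time does not solve the problem either. The complier groups of successive pairs overlap, so their effects do not form a curve over one population. Repairing choices from one judge to the next restores monotonicity, but can misclassify a share $(K-1)\pi$ with $K$ judges.

In this example $V$ is a good index. The question is whether one always exists when all that is known is that each pair has few defiers.

## 3. Sensitivity Parameters

Consider two instrument values with $p(z)\le p(z')$. The compliers of this pair have $D_z<D_{z'}$, and the defiers have $D_z>D_{z'}$. Their shares satisfy $\pi_{CO}(z,z')-\pi_{DF}(z,z')=p(z')-p(z)$. The first sensitivity parameter is

$$
\pi=\sup_{p(z)\le p(z')}\pi_{DF}(z,z').
$$

It can be calibrated from cases that are decided by two judges, since

$$
\mathbb P(D_z\neq D_{z'})=p(z')-p(z)+2\pi_{DF}(z,z'). \tag{2}
$$

The second parameter, $\delta\in[0,1]$, is the supremum over pairs of the Kolmogorov–Smirnov distance between the distributions of $\Delta$ among compliers and among defiers. The distance is zero for a pair without defiers. Noack (2021) applies this distance to $Y_0$ and $Y_1$ separately; see Section 6.

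Our bounds use $\delta$ only through a finer quantity. Let

$$
\eta(t)=\sup_{p(z)\le p(z')}\ \max_{A\in\{\{\Delta>t\},\,\{\Delta\le t\}\}}\mathbb E\big[(D_z-D_{z'})\mathbf 1_A\big],
\qquad B=\int_{\mathbb R}\eta(t)\,dt .
$$

Thus $\eta(t)\ge0$ is the largest excess of defiers over compliers among units whose effects lie on one side of $t$. It is measurable, being a supremum of right-continuous functions. We call $B$ the *net defiance*.

**Lemma 1.** *For every $t$, $\eta(t)\le\min\{\pi\delta,\ \mathbb P(\Delta>t),\ \mathbb P(\Delta\le t)\}$. Hence $B$ is finite, and $B\le\pi\delta(b-a)$ if $\Delta\in[a,b]$.*

## 4. Approximation by a Latent Index

### 4.1. Strategy

Constructing an index amounts to giving each unit a threshold, possibly at random. The requirements that $U$ be uniform and that both errors be small are linear constraints on this assignment. By duality, it is enough to put arbitrary prices on the constraints and show that thresholds can be chosen at a small expected cost.

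The cost splits into two parts. The first is the distance of a unit's choices from the nearest threshold rule. We bound it by a weighted count of the pairs for which the unit is a defier, where the weights sum to half the entropy. The second part is a convex function of the unit's treatment effect. Convexity lets us decompose it into the events $\{\Delta>t\}$ and $\{\Delta\le t\}$. A monotone comparative statics argument then bounds its expectation in terms of $B$, independently of the number of instrument values.

### 4.2. Main result

The researcher may decide at which instrument values the index should be most accurate. This is done through weights $q(z)$.

**Theorem 1.** *Suppose that Assumption 1 holds, and let $q:\mathcal Z\to[0,1]$ satisfy $\sum_z q(z)\le1$. Then there is a latent index $U$ such that*

*(a) $e_U(z)\le\pi\log_2\dfrac1{q(z)}$ for every $z$ with $q(z)>0$;*

*(b) $|r_U(z)|\le B$ for every $z\in\mathcal Z$.*

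**Corollary 1.** *Under Assumption 1, each of the following can be achieved together with $\sup_z|r_U(z)|\le B$.*

*(i) If $Z$ is discrete, $\mathbb P(D\ne\mathbf 1\{U\le p(Z)\})\le\pi H(Z)$.*

*(ii) If $Z$ takes $K$ values, $\max_z e_U(z)\le\pi\log_2K$.*

*(iii) For any instrument, $\sup_z e_U(z)\le\pi(\log_2\lceil1/\pi\rceil+4)$, where the bound is zero if $\pi=0$.*

The case $\pi=0$ recovers the two classical theorems. There is also a converse. A defier between $z$ and $z'$ is misclassified at $z$ if $U>p(z)$, and at $z'$ otherwise. Every index therefore satisfies

$$
\pi_{DF}(z,z')\le\tfrac12\big(e_U(z)+e_U(z')\big). \tag{3}
$$

So approximate monotonicity and an approximate latent index are equivalent, up to a logarithmic factor.

**Remark 1.** If $\mathbb E[D_z\mid\Delta]$ is nondecreasing in $p(z)$, then $B=0$. This is a condition of the kind studied by de Chaisemartin (2017) and Small et al. (2017). The LIV formula then holds exactly for an index that also predicts individual choices.

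**Remark 2.** The index is not unique. However, two indices that satisfy (a) disagree at $z$ with probability at most $2\pi\log_2(1/q(z))$. By (1), every index that satisfies (a) has an LIV error of at most $\frac12(b-a)\pi\log_2(1/q(z))$. Part (b) says that for one of them the logarithm disappears.

### 4.3. Sharpness

We first consider choices alone. The distance of a population from the class of threshold crossing models is

$$
\mathrm{dist}=\inf\ \mathbb P\big(D\ne\mathbf 1\{V\le c(Z)\}\big).
$$

The infimum is over all functions $c$ and all real random variables $V$ such that $(V,Y_0,Y_1,(D_z)_z)$ is independent of $Z$.

**Theorem 2.** *Suppose that Assumption 1 holds.*

*(i) If $Z$ takes $K\ge2$ values, then $\mathrm{dist}\le\frac12\pi H(Z)$.*

*(ii) For every distribution of $Z$ on $K\ge2$ values and every $\pi\le1/(2K-2)$, there is a population with parameter $\pi$ and $\mathrm{dist}\ge\frac12\pi H(Z)-\pi$. If all probabilities of $Z$ are powers of $1/2$, there is one with $\mathrm{dist}=\frac12\pi H(Z)$.*

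*(iii) For $0<\pi\le1/4$, the supremum of $\mathrm{dist}$ over all instruments and all populations with parameter $\pi$ lies between $\frac12\pi\log_2(1/\pi)-\pi$ and $\frac12\pi\log_2\lceil1/\pi\rceil+3\pi$.*

The next result treats the LIV error.

**Theorem 3.** *Suppose that Assumption 1 holds.*

*(i) There is a latent index with $\sup_z|r_U(z)|\le B/2$.*

*(ii) For all $\pi\in(0,1/2)$, $\delta\in[0,1]$ and $a<b$, there is a population with $\mathcal Z=\{1,2\}$, parameters $(\pi,\delta)$, effects in $[a,b]$ and $B=\pi\delta(b-a)$, in which every latent index satisfies*

$$
|r_U(1)|+|r_U(2)|\ge B .
$$

*(iii) Let $K\ge2$ be a power of two and let $\pi\le1/(2K-2)$. There is a distribution of $(D_1,\dots,D_K)$ with parameter $\pi$ that has the following property. For every index $U$ defined jointly with these choices, there is a value $z$ such that the outcomes $Y_0=0$ and $Y_1=D_z$ give $B\le\pi$ and $r_U(z)\ge\frac14\pi\log_2K$.*

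Part (ii) shows that the factor $1/2$ in (i) is optimal. Part (iii) shows that no index fixed before the outcome is specified can satisfy Theorem 1(b) for all outcomes, even with a larger constant.

Both constants in Theorem 1 are optimal too. For a binary instrument with $q=(1/2,1/2)$, inequality (3) shows that (a) holds with equality. For $q=(1,0)$, part (a) forces $r_U(1)=0$, so (b) holds with equality in the population of Theorem 3(ii). The same examples apply to Corollary 1(i), the second by using (1) and letting $\mathbb P(Z=1)$ tend to one.

## 5. Sensitivity Analysis

In this section, $\Delta\in[a,b]$ for known $a<b$.

### 5.1. Sensitivity region

We first determine which bounds $\bar\pi$ on the defier share are compatible with the regressions $p$ and $m$, leaving $\delta$ unrestricted. Let $\rho(x)=\max\{ax,bx\}$ and

$$
\underline\pi=\frac1{b-a}\sup_{z,z'}\big\{m(z')-m(z)-\rho\big(p(z')-p(z)\big)\big\}.
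$$

Let $\mathcal T(\bar\pi)$ be the set of functions $\Psi$ on $[0,1]$ whose difference quotients lie in $[a,b]$ and which satisfy $|m(z)-\Psi(p(z))|\le\bar\pi(b-a)/2$ for all $z$.

**Proposition 1.** *Let $0<\bar\pi<1/2$ and $\bar\pi\le p(z)\le1-\bar\pi$ for all $z$. The following are equivalent:*

*(i) some population with $\Delta\in[a,b]$ and $\pi\le\bar\pi$ generates $p$ and $m$;*

*(ii) $\bar\pi\ge\underline\pi$;*

*(iii) $\mathcal T(\bar\pi)$ is nonempty.*

*Moreover, for every $\Psi\in\mathcal T(\bar\pi)$ there is such a population with an index satisfying $\sup_z e_U(z)\le\bar\pi$ and $\mathrm{MTE}_U=\Psi'$ almost everywhere on $[\bar\pi,1-\bar\pi]$.*

The condition $\underline\pi=0$ is the slope restriction tested by Frandsen, Lefgren and Leslie (2023). The last statement shows that the band in Theorem 1(b) is of the right size for each observed regression. When $\delta$ is unrestricted, every curve with admissible slopes in a band of half that width can occur. The full distribution of $(Y,D,Z)$ may carry more information than $p$ and $m$, and we do not characterize the identified set that it implies.

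### 5.2. Robust region

Many conclusions of an MTE analysis concern a parameter $\theta=\sum_z\nu_z\Phi_U(p(z))$, with finitely many weights that sum to zero. Examples are the average of the MTE between two propensity scores, and the difference between two such averages, which measures selection on gains. The usual estimand is $\beta=\sum_z\nu_zm(z)$. For the index of Theorem 1,

$$
|\theta-\beta|\le\pi\delta(b-a)\sum_z|\nu_z|
$$

for all weights $\nu$ at once. The conclusion $\theta\ge\theta_0$ therefore holds throughout the region

$$
\Big\{(\pi,\delta):\ \pi\delta\le\frac{\beta-\theta_0}{(b-a)\sum_z|\nu_z|}\Big\}.
$$

Since one index serves all weights, several conclusions hold for the same ranking of units on the intersection of their regions.

As a numerical example, take a binary outcome, 32 judges, $\pi=0.01$ and $\delta=0.5$. Some index predicts at least 95 percent of each judge's decisions. Its average MTE between any two judges whose propensities differ by $0.2$ is within $0.1$ of their Wald ratio.

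## 6. Extensions

### 6.1. Potential outcomes and covariates

The proof of Theorem 1 uses only that $\Delta$ is an integrable characteristic of the unit. We may replace it by $Y_1$ or by $Y_0$, with an index that depends on this choice. This identifies the integral of the marginal treatment response $\mathbb E[Y_d\mid U=u]$ up to $\pi\delta$ times the range of the outcome. Here $\delta$ is the parameter of Noack (2021), maximized over pairs. With discrete covariates, the theorem applies within each cell.

### 6.2. Multivalued treatments

Let the treatment take finitely many values $j$, and let $p_j(z)=\mathbb P(D_z=j)$. Apply Theorem 1 to the indicators $\mathbf 1\{D_z=j\}$ and the variable $Y_j$, with parameters $\pi_j$ and $B_j$. This gives an index $U_j$ that predicts the choice of $j$ as in (a), and

$$
\Big|\,\mathbb E[Y\mathbf 1\{D=j\}\mid Z=z]-\int_0^{p_j(z)}\mathbb E[Y_j\mid U_j=u]\,du\,\Big|\le B_j .
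$$

The case in which all $\pi_j$ vanish is the unordered monotonicity of Heckman and Pinto (2018), so their separable representation is stable as well. The events $\{U_j\le p_j(z)\}$ need not form an exact partition. They do so outside an event whose probability is at most the sum of the choice errors.

## 7. Estimation and Inference

Suppose that $Z$ takes $K$ values, that $Y_0,Y_1\in[0,1]$, and that we have $n_z$ independent observations for each value $z$. Let $\hat p(z)$ and $\hat m(z)$ be the sample means of $D$ and $Y$, and let $\epsilon_z=\sqrt{\ln(4K/\alpha)/(2n_z)}$.

By Hoeffding's inequality, with probability at least $1-\alpha$ both means are within $\epsilon_z$ of their expectations for every $z$. The function $\Phi_U$ is 1-Lipschitz and $B\le2\pi\delta$. On this event, the index of Theorem 1 therefore satisfies

$$
\big|\hat m(z)-\mathbb E[Y_0]-\Phi_U(\hat p(z))\big|\le2\pi\delta+2\epsilon_z\qquad\text{for all }z .
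$$

This is a conservative finite-sample confidence band. It does not require the judges to be ranked correctly in the sample.

## 8. Conclusion

If each pair of instrument values has few defiers, the population is close to a latent index model, and LIV approximately identifies the integrated MTE curve of that model. The cost in predicting choices is governed by the entropy of the instrument. The cost in identifying the curve does not depend on the number of instrument values. It remains open whether one index can avoid the logarithm for several outcomes at once, such as $Y_0$ and $Y_1$ together.

## Appendix: Proofs of Main Results

Let $\mathcal F$ be the $\sigma$-algebra generated by the potential treatments and outcomes. When we consider finitely many instrument values, we label them $1,\dots,K$ so that $p(1)\le\dots\le p(K)$. The threshold rules are $T_u(z)=\mathbf 1\{z>u\}$ for $u=0,\dots,K$. For a sequence $(x_0,\dots,x_K)$, we write $\mathrm{TV}(x)=\sum_{u=1}^K|x_u-x_{u-1}|$. We use the convention $0\log0=0$.

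### A.1. Proof of Lemma 1

Fix a pair with $p(z)\le p(z')$, and let $A$ be one of the two events. If the pair has no defiers, the expectation in the definition of $\eta$ is nonpositive. Otherwise, since $\pi_{CO}\ge\pi_{DF}$,

$$
\mathbb E[(D_z-D_{z'})\mathbf 1_A]=\pi_{DF}\mathbb P(A\mid DF)-\pi_{CO}\mathbb P(A\mid CO)\le\pi\delta .
$$

The expectation is also at most $\mathbb P(A)$. It equals $p(z)-p(z')-\mathbb E[(D_z-D_{z'})\mathbf 1_{A^c}]$, so it is at most $\mathbb P(A^c)$ too. Integrating over $t$ gives the remaining claims. ∎

### A.2. Distance from a threshold rule

**Lemma A.1.** *Let $w_1,\dots,w_K\ge0$ sum to one, with entropy $H(w)$ in bits. There are weights $\kappa_{ij}\ge0$, depending only on $w$, such that $\sum_{i<j}\kappa_{ij}=H(w)/2$ and, for every $f\in\{0,1\}^K$,*

$$
\min_u\sum_zw_z|f_z-T_u(z)|\le\sum_{i<j}\kappa_{ij}f_i(1-f_j).
$$

*Proof.* Let $W_u=\sum_{z\le u}w_z$ and $I_z=(W_{z-1},W_z]$, and define

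$$
\kappa_{ij}=\frac1{2\ln2}\int_{I_i}\int_{I_j}\frac{dt\,ds}{t-s}.
$$

For adjacent intervals of lengths $x$ and $y$, the double integral equals

$$
\psi(x,y)=(x+y)\ln(x+y)-x\ln x-y\ln y .
$$

The sum $\sum_j\psi(W_{j-1},w_j)$ telescopes to $-\sum_jw_j\ln w_j$. Hence $\sum_{i<j}\kappa_{ij}=H(w)/2$.

Regard $f$ as the step function on $[0,1]$ that equals $f_z$ on $I_z$. For a step function with values in $\{0,1\}$ on any interval, define its energy by

$$
\mathcal E(f)=\iint_{s<t}\frac{f(s)(1-f(t))}{t-s}\,ds\,dt .
$$

The right side of the claimed inequality is $\mathcal E(f)/(2\ln2)$. The energy of $f$ is at least the sum of the energies of its restrictions to disjoint intervals.

*Step 1: balanced functions.* Call a step function on $[0,2\ell]$ *balanced* if the path $S(t)=\int_0^t(2f-1)$ is nonnegative and $S(2\ell)=0$. We show that a balanced function has energy at least $2\ell\ln2$, by induction on its number $n$ of runs of ones.

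If $n=1$, then $f$ is one on the first half of the interval and zero on the second. Its energy is $\psi(\ell,\ell)=2\ell\ln2$.

Let $n\ge2$. Write the last run of ones as $(x,x+k)$. Let $A$ be the union of the other runs, and let $x_0=\sup A$. Slide the last run, letting $x$ vary over $[x_0,x_1]$ with $x_1=x_0+S(x_0)$. This interval contains the original position, and the function remains balanced throughout. As a function of $x$, the energy is

$$
\text{constant}-\int_A\int_0^k\frac{dy\,ds}{x+y-s}+\psi(k,\,2\ell-x-k).
$$

The double integral is finite and convex in $x$, and $\psi$ is concave in its second argument. The energy is therefore concave in $x$, so it is minimized at an endpoint.

At $x_0$ the last two runs merge, leaving a balanced function with $n-1$ runs. At $x_1$ the path touches zero, so the function splits into two balanced functions with fewer than $n$ runs each. In both cases the induction hypothesis gives energy at least $2\ell\ln2$.

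*Step 2: general functions.* For $f$ on $[0,1]$, define $S$ in the same way. The distance of $f$ from the threshold at $x$ is

$$
\int_0^xf+\int_x^1(1-f)=S(x)+\int_0^1(1-f).
$$

Let $x^*$ minimize $S$. We may take $x^*$ to be one of the points $W_u$.

On $[0,x^*]$, consider the set where $S(t)>\min_{[0,t]}S$. It consists of finitely many intervals, $f$ is balanced on each of them, and $f=0$ almost everywhere outside them. Likewise, on $[x^*,1]$, the set where $S(t)>\min_{[t,1]}S$ consists of intervals on which $f$ is balanced, and $f=1$ almost everywhere outside them.

The minimal distance is thus half the total length of these disjoint intervals. Applying Step 1 to each of them completes the proof. ∎

### A.3. Thresholds for given prices

**Lemma A.2.** *Fix $K$ instrument values, $w\in[0,\infty)^K$ and $\lambda,\gamma\in\mathbb R^K$, and let $|w|=\sum_zw_z$. There is an $\mathcal F$-measurable threshold $v^*\in\{0,\dots,K\}$ such that*

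$$
\mathbb E\sum_z\Big[w_z|T_{v^*}(z)-D_z|-(\lambda_z+\gamma_z\Delta)\big(T_{v^*}(z)-D_z\big)\Big]
\le\pi\sum_zw_z\log_2\frac{|w|}{w_z}+B\sum_z|\gamma_z| . \tag{4}
$$

*If $w=0$, the right side can be replaced by $\frac12B\sum_z|\gamma_z|$.*

*Proof.* Set $D_0=0$ and $D_{K+1}=1$, and let $\mu_u=D_{u+1}-D_u$ for $u=0,\dots,K$. Then $\sum_u\mu_u=1$ and $\sum_u\mu_uT_u(z)=D_z$. Any function $F$ on $\{0,\dots,K\}$ can be written as $F(u)=F(K)+\sum_z(F(z-1)-F(z))T_u(z)$. Hence, for every threshold $x$,

$$
\sum_u\mu_uF(u)-F(x)=\sum_z\big(F(z-1)-F(z)\big)\big(D_z-T_x(z)\big). \tag{5}
$$

*Step 1: the threshold.* Let $W_u=\sum_{z\le u}w_z$ and $M_u=\sum_{z>u}\gamma_z$. For $y\in\mathbb R$, define

$$
g(u,y)=\sum_{z>u}\lambda_z+M_uy,\qquad G(u,y)=\max_v\big\{g(v,y)-|W_u-W_v|\big\},\qquad h=G-g .
$$

Let $v(u,y)$ be the largest maximizer in the definition of $G$. The function $h$ is nonnegative, and it is convex and piecewise linear in $y$. Also, $|G(z-1,y)-G(z,y)|\le w_z$.

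Let $L(u)=\sum_zw_z|T_u(z)-D_z|$, and let $x$ be its smallest minimizer. We choose $v^*=v(x,\Delta)$. Since $L(v^*)\le L(x)+|W_x-W_{v^*}|$,

$$
L(v^*)-g(v^*,\Delta)\le L(x)-G(x,\Delta).
$$

By (5) applied to $g(\cdot,\Delta)$, the sum inside the expectation in (4) equals $L(v^*)-g(v^*,\Delta)+\sum_u\mu_ug(u,\Delta)$. It is therefore at most

$$
L(x)+\Big[\sum_u\mu_uG(u,\Delta)-G(x,\Delta)\Big]-\sum_u\mu_uh(u,\Delta)
\ \le\ 2L(x)-\sum_u\mu_uh(u,\Delta), \tag{6}
$$

where the last step applies (5) to $G(\cdot,\Delta)$.

For $i<j$ we have $\mathbb E[D_i(1-D_j)]\le\pi$. Lemma A.1, applied to $w/|w|$, thus gives

$$
2\,\mathbb E[L(x)]\le\pi\sum_zw_z\log_2\frac{|w|}{w_z}. \tag{7}
$$

If $w=0$, both sides are zero. It remains to bound the last sum in (6).

*Step 2: one tail event.* Let $A$ be $\{\Delta>t\}$ or $\{\Delta\le t\}$, and let $\alpha_0,\dots,\alpha_K\ge0$ be constants. We claim that

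$$
\mathbb E\Big[\mathbf 1_A\sum_u\mu_u\alpha_u\Big]\ge-\tfrac12\,\eta(t)\,\mathrm{TV}(\alpha). \tag{8}
$$

Write $\sum_u\mu_u\alpha_u=\int_0^\infty\sum_{u:\alpha_u>\tau}\mu_u\,d\tau$. Split $\{u:\alpha_u>\tau\}$ into maximal runs $\{i,\dots,j\}$. Such a run contributes $D_{j+1}-D_i$, which is nonnegative if $i=0$ or $j=K$.

For any other run, $\mathbb E[\mathbf 1_A(D_{j+1}-D_i)]\ge-\eta(t)$. Each of these runs accounts for two crossings of the level $\tau$ by the sequence $\alpha$. The number of crossings integrates over $\tau$ to $\mathrm{TV}(\alpha)$, which proves (8).

*Step 3: convexity.* Let $\underline h_u=\min_yh(u,y)\ge0$. Let $s_u(t)$ be the derivative of $h(u,\cdot)$ at $t$, which exists for all but finitely many $t$. Denote its positive and negative parts by $s_u^+(t)$ and $s_u^-(t)$. By convexity,

$$
h(u,y)=\underline h_u+\int_{\mathbb R}\big[\mathbf 1\{y>t\}\,s_u^+(t)+\mathbf 1\{y\le t\}\,s_u^-(t)\big]\,dt .
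$$

We have $\mathbb E[\mu_u]\ge0$ because $p$ is nondecreasing, so $\mathbb E\sum_u\mu_u\underline h_u\ge0$. Fubini's theorem applies to the integral, since $h(u,\Delta)$ is integrable and $|\mu_u|\le1$. Using (8) and the identity $\mathrm{TV}(s^+)+\mathrm{TV}(s^-)=\mathrm{TV}(s)$, we obtain

$$
-\mathbb E\sum_u\mu_uh(u,\Delta)\le\frac12\int_{\mathbb R}\eta(t)\,\mathrm{TV}(s(t))\,dt . \tag{9}
$$

*Step 4: comparative statics.* At points of differentiability, $s_u(t)=M_{v(u,t)}-M_u$. We show that $v(u,t)$ is nondecreasing in $u$, by the argument of Topkis (1978). Suppose that $u<u'$ but $v=v(u,t)>v'=v(u',t)$. Then

$$
g(v,t)-g(v',t)\ \ge\ |W_u-W_v|-|W_u-W_{v'}|\ \ge\ |W_{u'}-W_v|-|W_{u'}-W_{v'}| .
$$

The first inequality holds because $v$ is optimal for $u$. The second holds because $W_u\le W_{u'}$ and $W_{v'}\le W_v$. So $v$ is also optimal for $u'$, which contradicts the choice of $v'$ as the largest maximizer.

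It follows that the sequence $u\mapsto M_{v(u,t)}$ has variation at most $\mathrm{TV}(M)=\sum_z|\gamma_z|$. Hence $\mathrm{TV}(s(t))\le2\sum_z|\gamma_z|$. Together with (6), (7) and (9), this proves (4).

If $w=0$, then $v(u,t)$ does not depend on $u$. In that case $\mathrm{TV}(s(t))=\sum_z|\gamma_z|$, which gives the last claim. ∎

### A.4. Proof of Theorem 1

*Step 1: finitely many instrument values.* Fix $K$ values. Let $\mathcal C$ be the set of $\mathcal F$-measurable vectors with $0\le\varphi^1\le\dots\le\varphi^K\le1$ almost surely. It is convex, and it is compact in the weak-\* topology of $L^\infty$. Map it into $\mathbb R^{3K}$ by

$$
x_z=\mathbb E[D_z(1-\varphi^z)+(1-D_z)\varphi^z],\qquad y_z=\mathbb E[\varphi^z-D_z],\qquad y'_z=\mathbb E[\Delta(\varphi^z-D_z)] .
$$

The map is affine and continuous, so its image is convex and compact. We claim that the image meets the closed convex set $\mathcal Q$ defined by

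$$
x_z\le\pi\log_2(1/q(z))\ \text{ if }q(z)>0,\qquad y_z=0,\qquad|y'_z|\le B . \tag{10}
$$

Otherwise, there is a linear functional $\sum_z(w_zx_z-\lambda_zy_z-\gamma_zy'_z)$ whose minimum on the image strictly exceeds its supremum on $\mathcal Q$. That supremum is then finite, so $w\ge0$, and $w_z=0$ whenever $q(z)=0$. The supremum equals

$$
\pi\sum_{z:\,q(z)>0}w_z\log_2\frac1{q(z)}+B\sum_z|\gamma_z| .
$$

Since $\sum_zq(z)\le1$, Gibbs' inequality shows that this is at least the right side of (4). The vector $\varphi^z=T_{v^*}(z)$ from Lemma A.2 lies in $\mathcal C$ and gives a contradiction. So some element of $\mathcal C$ satisfies (10).

*Step 2: all instrument values.* Let $\mathcal K$ be the set of families $(\varphi_u)_{u\in[0,1]}$ in $L^\infty(\mathcal F)$ such that $\mathbb E[\varphi_u]=u$ and $0\le\varphi_u\le\varphi_{u'}\le1$ almost surely for $u\le u'$. It is compact in the product of the weak-\* topologies. For each $z$, let $\mathcal K_z$ be the closed subset on which $\varphi^z=\varphi_{p(z)}$ satisfies (10).

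Any finitely many of these sets have a common element. To obtain one, take the vector from Step 1 and interpolate linearly between the values $0,\varphi^1,\dots,\varphi^K,1$ at the nodes $0,p(1),\dots,p(K),1$. Coinciding nodes cause no conflict, because ordered variables with equal means agree almost surely. By compactness, some family lies in every $\mathcal K_z$.

*Step 3: the index.* Choose versions of this family that are nondecreasing along the rationals, with $\varphi_1=1$. Let $\xi$ be uniform on $[0,1]$ and independent of $(\mathcal F,Z)$. Define

$$
U=\inf\{u\in\mathbb Q\cap[0,1]:\ \xi\le\varphi_u\}.
$$

For $u<1$, the probability $\mathbb P(U\le u\mid\mathcal F)$ is the infimum of $\varphi_{u'}$ over rational $u'>u$. This infimum is at least $\varphi_u$ and has mean $u$, so it equals $\varphi_u$ almost surely. Thus $U$ is a latent index, with $e_U(z)=x_z$ and $r_U(z)=-y'_z$. The theorem follows from (10). ∎

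### A.5. Proof of Corollary 1

For (i), take $q(z)=\mathbb P(Z=z)$ and average over $z$. For (ii), take $q(z)=1/K$.

For (iii), let $\pi>0$ and split $[0,1]$ into $N=\lceil1/\pi\rceil$ intervals of length at most $\pi$. In each interval that contains a propensity score, choose one representative instrument value and give it weight $1/N$. If $z'$ represents the interval containing $p(z)$, then (2) gives

$$
e_U(z)\le e_U(z')+2|p(z)-p(z')|+2\pi\le\pi\log_2N+4\pi .
$$

If $\pi=0$, take $q$ positive on a countable set whose propensity scores are dense in $p(\mathcal Z)$. The first inequality, which holds for all $z$ and $z'$, then gives $e_U(z)=0$ for every $z$. ∎

### A.6. Proof of Theorem 2

*(i)* Let $w_z=\mathbb P(Z=z)$. Let $V$ be a threshold $u$ that minimizes $\sum_zw_z|D_z-T_u(z)|$, and let $c(z)=z-1$. Taking expectations in Lemma A.1 gives the bound.

*(ii)* Take a binary tree whose leaves are $1,\dots,K$ from left to right. Each of its $K-1$ internal nodes is a block $I=\{l+1,\dots,r\}$, split into $I^-=\{l+1,\dots,k\}$ and $I^+=\{k+1,\dots,r\}$. For each internal node, create two groups of mass $\pi$, with choices

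$$
T_l-T_k+T_r\qquad\text{and}\qquad T_k .
$$

Within $I$, the first group is treated exactly on $I^-$ and the second exactly on $I^+$. All remaining units follow threshold rules.

The choices of the two groups sum to $T_l+T_r$, so $p$ is nondecreasing. The first group defies a pair $i<j$ exactly when $i\in I^-$ and $j\in I^+$. Each pair is split in this way by exactly one node, so every pair has defier share $\pi$.

Now consider any threshold crossing model. Draw one unit from each of the two groups of node $I$. Their predicted choices are ordered, since both have the form $\mathbf 1\{V\le c(\cdot)\}$. If the first prediction lies weakly below the second, at least one of the two is wrong at each $z\in I^-$. Otherwise, at least one is wrong at each $z\in I^+$. Writing $w(I)$ for the probability of a block, we obtain

$$
\mathrm{dist}\ge\pi\sum_I\min\{w(I^-),w(I^+)\}=\frac\pi2\Big(\sum_Iw(I)-\sum_I|w(I^-)-w(I^+)|\Big).
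$$

The first sum is the expected depth of a leaf. It is at least $H(Z)$, by the inequalities of Kraft and Gibbs.

If all probabilities are powers of $1/2$, we can label the instrument values so that some tree splits every block evenly. The second sum is then zero, and (i) gives equality.

In general, split each block as follows. Choose a *pivot* $z$ such that the values on either side of it carry at most half the mass of the block. Attach the pivot to the lighter side. The imbalance of this split is at most $w_z$. Afterwards $z$ lies at an end of its block. If it is chosen as a pivot again, its lighter side is empty and it becomes a leaf. Each value is therefore a pivot at most twice, and the second sum is at most $2$.

*(iii)* For the upper bound, use the representatives from the proof of Corollary 1, weighted by the probabilities of their intervals. The argument for (i) gives an error of at most $\frac12\pi\log_2N$ for the representatives. Predict the same choice at $z$ as at its representative. By (2), this adds at most $3\pi$.

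For the lower bound, let $Z$ be uniform on $K$ values, where $K$ is the largest power of two not exceeding $1/(2\pi)$. Then $K\ge2$ and $K>1/(4\pi)$. By (ii), some population has $\mathrm{dist}=\frac12\pi\log_2K\ge\frac12\pi\log_2(1/\pi)-\pi$. ∎

### A.7. Proof of Theorem 3

*(i)* Repeat the proof of Theorem 1 with $q=0$ and with $B/2$ in (10). Any separating functional then has $w=0$, so the last claim of Lemma A.2 applies.

*(ii)* Let a share $1-\pi$ be compliers with $\Delta=a$, and let the rest be defiers. A fraction $\delta$ of the defiers have $\Delta=b$, and the others have $\Delta=a$. Then $\eta=\pi\delta$ on $[a,b)$, so $B=\pi\delta(b-a)$, and

$$
m(2)-m(1)=a\,(p(2)-p(1))-B .
$$

Since $\Delta\ge a$, every index satisfies $\Phi_U(p(2))-\Phi_U(p(1))\ge a\,(p(2)-p(1))$. Hence $r_U(1)-r_U(2)\ge B$.

*(iii)* Take the choices from Theorem 2(ii) for a uniform instrument. Every index then has $e_U(z)\ge\frac12\pi\log_2K$ for some $z$. With $\Delta=D_z$,

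$$
r_U(z)=\mathbb P(D_z=1,\ U>p(z))=e_U(z)/2 .
$$

Lemma 1 gives $B\le\pi$. ∎

### A.8. Proof of Proposition 1

Write $\bar B=\bar\pi(b-a)$. Statement (i) implies (iii), by taking $\Psi=\mathbb E[Y_0]+\Phi_U$ for the index of Theorem 3(i).

A function $\Psi$ has difference quotients in $[a,b]$ exactly when $\Psi(u')-\Psi(u)\le\rho(u'-u)$ for all $u,u'$. So (iii) implies (ii). Conversely, suppose that (ii) holds and define

$$
\Psi(u)=\inf_z\big\{m(z)+\bar B/2+\rho(u-p(z))\big\}.
$$

By (ii), this function is finite and $|m(z)-\Psi(p(z))|\le\bar B/2$. Its difference quotients lie in $[a,b]$ because $\rho$ is subadditive. So (iii) holds.

Finally, let $\Psi\in\mathcal T(\bar\pi)$, and set $x(z)=\frac12+(m(z)-\Psi(p(z)))/\bar B\in[0,1]$. With $\zeta$ uniform on $[0,1]$, form three groups.

- The first has mass $1-2\bar\pi$. It has $U$ uniform on $[\bar\pi,1-\bar\pi]$, $\Delta=\Psi'(U)$ and $D_z=\mathbf 1\{U\le p(z)\}$.
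- The second has mass $\bar\pi$, $\Delta=b$ and $D_z=\mathbf 1\{\zeta\le x(z)\}$.
- The third has mass $\bar\pi$, $\Delta=a$ and $D_z=\mathbf 1\{\zeta>x(z)\}$.

The propensity score is $p(z)$, and the defier share of a pair is $\bar\pi|x(z)-x(z')|\le\bar\pi$. Up to additive constants, $\mathbb E[\Delta D_z]$ equals $\Psi(p(z))+\bar Bx(z)$, and hence $m(z)$. A suitable constant $Y_0$ therefore reproduces $m$. This proves (i).

To complete the index, consider the units of the last two groups who would be treated if $x(z)$ were $1/2$. Spread them uniformly over $[0,\bar\pi]$, and spread the others uniformly over $[1-\bar\pi,1]$. Then $U$ is uniform, $\mathrm{MTE}_U=\Psi'$ almost everywhere on $[\bar\pi,1-\bar\pi]$, and $e_U(z)=2\bar\pi|x(z)-\frac12|\le\bar\pi$. ∎

## References

Ailon, N. and B. Chazelle (2006). Information theory in property testing and monotonicity testing in higher dimension. *Information and Computation* 204, 1704–1717.

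Angrist, J., G. Imbens and D. Rubin (1996). Identification of causal effects using instrumental variables. *Journal of the American Statistical Association* 91, 444–455.

Chakrabarty, D., K. Dixit, M. Jha and C. Seshadhri (2014). Property testing on product distributions: Optimal testers for bounded derivative properties. arXiv:1404.0718.

de Chaisemartin, C. (2017). Tolerating defiance? Local average treatment effects without monotonicity. *Quantitative Economics* 8, 367–396.

Duarte, G. (2026). A general approach for assessing sensitivity to violations of causal assumptions. arXiv:2611.02239.

Ergün, F., S. Kannan, R. Kumar, R. Rubinfeld and M. Viswanathan (2000). Spot-checkers. *Journal of Computer and System Sciences* 60, 717–751.

Frandsen, B., L. Lefgren and E. Leslie (2023). Judging judge fixed effects. *American Economic Review* 113, 253–277.

Gautier, E. and S. Hoderlein (2011). A triangular treatment effect model with random coefficients in the selection equation. arXiv:1109.0362.

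Heckman, J. and R. Pinto (2018). Unordered monotonicity. *Econometrica* 86, 1–35.

Heckman, J. and E. Vytlacil (1999). Local instrumental variables and latent variable models for identifying and bounding treatment effects. *Proceedings of the National Academy of Sciences* 96, 4730–4734.

Heckman, J. and E. Vytlacil (2005). Structural equations, treatment effects, and econometric policy evaluation. *Econometrica* 73, 669–738.

Imbens, G. and J. Angrist (1994). Identification and estimation of local average treatment effects. *Econometrica* 62, 467–475.

Klein, T. (2010). Heterogeneous treatment effects: Instrumental variables without monotonicity? *Journal of Econometrics* 155, 99–116.

Kolesár, M., J. L. Montiel Olea and J. Roth (2025). Evaluating counterfactual policies using instruments. arXiv:2512.24096.

Masten, M. and A. Poirier (2020). Inference on breakdown frontiers. *Quantitative Economics* 11, 41–111.

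Noack, C. (2021). Sensitivity of LATE estimates to violations of the monotonicity assumption. arXiv:2106.06421.

Picchetti, P. (2026). Sensitivity analysis for instrumental variables under joint relaxations of monotonicity and independence. arXiv:2603.25529.

Richardson, T. and J. Robins (2010). Analysis of the binary instrumental variable model. In *Heuristics, Probability and Causality: A Tribute to Judea Pearl*. College Publications.

Sigstad, H. (2023). Monotonicity among judges: Evidence from judicial panels and consequences for judge IV designs. Working paper.

Sigstad, H. (2024). Marginal treatment effects and monotonicity. arXiv:2404.03235.

Small, D., Z. Tan, R. Ramsahai, S. Lorch and M. A. Brookhart (2017). Instrumental variable estimation with a stochastic monotonicity assumption. *Statistical Science* 32, 561–579.

Topkis, D. (1978). Minimizing a submodular function on a lattice. *Operations Research* 26, 305–321.

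Vytlacil, E. (2002). Independence, monotonicity, and latent index models: An equivalence result. *Econometrica* 70, 331–341.

Yap, L. (2025). Sensitivity of policy-relevant treatment parameters to violations of monotonicity. *Journal of Applied Econometrics*.
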